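\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pd}{\partial}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\title{Stable ODE blowup in all dimensions by iteration over scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ostermann's theorem that the ODE blowup of the focusing semilinear wave equation is stable in every dimension, for every superlinear power and without symmetry assumptions. The proof combines an estimate for an ordinary differential equation in frequency space with an iteration over scales in the manner of Campanato. It uses no spectral theory and no topological argument. For powers $p>3$ it also yields a faster rate of convergence.
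\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study real-valued solutions of the focusing wave equation
\begin{equation}
\label{NLW}
(-\pd_t^2+\Delta_x)\psi(t,x)+\psi(t,x)|\psi(t,x)|^{p-1}=0
\end{equation}
on subsets of $\RR^{1,d}$, where $d\in\NN$ and $p>1$. Translations in time map solutions to solutions, and so do the rescalings
\begin{equation*}
\psi(t,x)\mapsto\lambda^{s_p}\psi(\lambda t,\lambda x)\,,\qquad s_p=\frac{2}{p-1}\,,\quad\lambda>0\,.
\end{equation*}
The critical Sobolev exponent for this scaling is $s_{\mathrm c}=\frac d2-s_p$. A solution that is independent of $x$ obeys an ordinary differential equation, and in this way one finds the \emph{ODE blowup}
\begin{equation*}
c_p(T-t)^{-s_p}\,,\qquad c_p=\big(s_p(s_p+1)\big)^{\frac1{p-1}}\,.
\end{equation*}
The simulations of P.~Bizo\'n, T.~Chmaj and Z.~Tabor \cite{BCT} indicate that typical singularities of \eqref{NLW} have this form.

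\medskip
F.~Merle and H.~Zaag identified the blowup profile in one dimension \cite{MZ07} and proved its stability for subconformal powers in higher dimensions \cite{MZ15,MZ16}. R.~Donninger and B.~Sch\"orkhuber developed a spectral approach in similarity coordinates, with which they treated radial data \cite{DS12,DS14,DS17} and general data in three dimensions \cite{DS16}. Further non-radial cases were settled in \cite{CD,CGS}. M.~Ostermann \cite{Ost} then proved stability for all $d$ and $p$, under perturbations that are small in $H^k\times H^{k-1}$ for any integer $k>\frac d2$. His argument constructs a semigroup from dissipative inner products and determines the unstable spectrum of its generator by means of spherical harmonics and hypergeometric functions. It then applies a Gearhart--Pr\"uss theorem with parameters, a Lyapunov--Perron construction and Brouwer's fixed-point theorem.

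\medskip
The purpose of this paper is to prove the same theorem with none of these tools. Apart from basic analysis, we quote only the product and composition estimates in Sobolev spaces.

\subsection{Statement of the stability theorem}
Lorentz boosts turn the ODE blowup into the family of solutions
\begin{equation}
\label{Family}
\psi^*_{\beta,T}(t,x)=c_p\,(1-|\beta|^2)^{\frac{s_p}{2}}\,(T-t+\beta^\top x)^{-s_p}\,,\qquad|\beta|<1\,,\quad T\in\RR\,,
\end{equation}
each defined where $T-t+\beta^\top x>0$. We compare perturbations of $\psi^*_{0,1}$ with this family in the extended past light cones
\begin{equation*}
\Omega_R(T)=\big\{(t,x)\in\RR^{1,d}\;\big|\;0\le t<T,\ |x|\le R(T-t)\big\}\,,\qquad R\ge1\,.
\end{equation*}

\begin{theorem}
\label{Main}
Let $(d,p,k,R)\in\NN\times\RR_{>1}\times\NN\times\RR_{\ge1}$ with $k>\frac d2$, and set
\begin{equation*}
\omega_*=\min\Big\{1,\,s_p+k-\frac d2\Big\}\,.
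\end{equation*}
For every $0<\omega<\omega_*$ there are $\delta_0>0$ and $C_0\ge1$ with the following property. If $(f,g)\in C^\infty(\RR^d)^2$ is real-valued and
\begin{equation*}
\mathcal E\coloneqq\|(f,g)\|_{H^k(\BB_{4R})\times H^{k-1}(\BB_{4R})}\le\delta_0\,,
\end{equation*}
then there are $\beta^*\in\BB_{1/R}$ and $T^*>0$ with $|\beta^*|+|T^*-1|\le C_0\mathcal E$ such that \eqref{NLW} has a unique solution $\psi\in C^\infty(\Omega_R(T^*))$ with
\begin{equation*}
\psi(0,\cdot)=\psi^*_{0,1}(0,\cdot)+f\,,\qquad\pd_t\psi(0,\cdot)=\pd_t\psi^*_{0,1}(0,\cdot)+g\qquad\text{on }\overline{\BB_{RT^*}}\,.
\end{equation*}
For all $0\le t<T^*$, this solution satisfies
\begin{align*}
(T^*-t)^{-\frac d2+s_p+s}\big\|\psi(t,\cdot)-\psi^*_{\beta^*,T^*}(t,\cdot)\big\|_{\dot H^s(\BB_{R(T^*-t)})}&\le C_0\mathcal E\,(T^*-t)^\omega
\intertext{for $s=0,\dots,k$, and}
(T^*-t)^{-\frac d2+s_p+s}\big\|\pd_t\psi(t,\cdot)-\pd_t\psi^*_{\beta^*,T^*}(t,\cdot)\big\|_{\dot H^{s-1}(\BB_{R(T^*-t)})}&\le C_0\mathcal E\,(T^*-t)^\omega
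\end{align*}
for $s=1,\dots,k$.
\end{theorem}

\begin{remark}
Theorem \ref{Main} contains \cite[Theorem 1.1]{Ost}. That theorem provides, for $0<\varepsilon<\omega_p\coloneqq\min\{1,s_p\}$, constants $0<\delta_\varepsilon<1$ and $C_\varepsilon>1$ such that the following holds whenever $0<\delta\le\delta_\varepsilon$ and $C\ge C_\varepsilon$. If $\|(f,g)\|_{H^k(\RR^d)\times H^{k-1}(\RR^d)}\le\delta/C$, then the above conclusions hold with $|\beta^*|\le\delta$, $|T^*-1|\le\delta$ and the exponent $\omega_p-\varepsilon$. Since $\omega_p\le\omega_*$, we obtain this by taking $\omega=\omega_p-\varepsilon$, $\delta_\varepsilon=\min\{\delta_0,\frac12\}$ and $C_\varepsilon=2C_0$. (In the arXiv version of \cite{Ost}, the Cauchy problem displayed in the theorem has a misprinted sign. The equation studied there is \eqref{NLW}.)
\end{remark}

\begin{remark}
We have $\omega_*=\min\{1,k-s_{\mathrm c}\}$, which is strictly larger than $\omega_p$ exactly when $p>3$. We make no claim about the endpoint $\omega=\omega_*$.
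\end{remark}

\subsection{Overview of related research}
The spectral method is surveyed in \cite{Don24}. J.~Liu \cite{Liu} used it to treat the family \eqref{Family} for large Lorentz parameters, and R.~Donninger and F.~Moscatelli \cite{DM} applied it to wave maps without symmetry. Together with Strichartz estimates, it also reaches the energy space in critical cases, see \cite{Don17}. We do not recover these results. In particular, our linear estimate depends on the fact that $\psi^*_{0,1}$ is constant in space.

\medskip
Another line of work describes the whole blowup surface. It includes the regularity theorems of L.~Caffarelli and A.~Friedman \cite{CF} and of N.~Nouaili \cite{Nou}, and the Fuchsian methods of S.~Kichenassamy \cite{Kic}. Recently, I.~Kadar and W.~Li \cite{KL} proved by energy methods that ODE-type blowup surfaces are stable for all $d$ and $p$. They obtain much finer asymptotics than Theorem \ref{Main}, but require smallness in a Sobolev space of order $\frac d2+4+202\frac{p+1}{p-1}$.

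\medskip
Both ingredients of our proof are known in other settings. Improving an approximation by a fixed factor from one scale to the next is the standard route to $C^{1,\alpha}$ estimates for elliptic equations, see S.~Campanato \cite{Cam} and L.~Caffarelli \cite{Caf}. For evolution equations, the closest scheme is the renormalization group method of J.~Bricmont, A.~Kupiainen and G.~Lin \cite{BKL}. There one solves for a fixed time, updates the coefficient of the profile, rescales and repeats. The division of frequency space into two zones in Lemma \ref{ODE} is customary for wave equations with time-dependent damping, see J.~Wirth \cite{Wir}. That the non-decaying modes should be absorbed into $\beta$ and $T$ is already the guiding idea of \cite{MZ16,DS16,Ost}. Our contribution is the observation that these ingredients suffice for the full stability theorem.

\subsection{Outline of the stability problem}
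We work in the coordinates $(t,x)$ throughout, and linearize only at $\psi^*_{0,1}$.
\begin{itemize}[itemsep=0.7em,topsep=0.7em]
\item\textbf{\emph{The linearized part.}} The potential depends only on $t$, so the Fourier transform reduces the linearized equation to an ODE. At time $1-r$, the frequencies above $1/r$ make a small contribution on a ball of radius comparable to $r$. The remaining frequencies are nearly affine on this ball. The affine terms are precisely the derivatives of \eqref{Family} with respect to $T$ and $\beta$. This gives Proposition \ref{Linear}.
\item\textbf{\emph{The nonlinear part.}} Suppose that a solution is close to a member of \eqref{Family}. We evolve it until the remaining time has shrunk by a fixed factor $\theta$, which only requires perturbation theory on a compact time interval. We then absorb the affine term into $(\beta,T)$. By Proposition \ref{Step}, the scale-invariant distance to the family has shrunk by a factor of about $\theta^\omega$. After rescaling we repeat the step, and the parameters converge geometrically to $(\beta^*,T^*)$.
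\end{itemize}
Since the parameters are corrected at every step, $T^*$ does not have to be found in advance. Since each step takes a fixed rescaled time, a small Lorentz parameter only produces an error term.

\subsection{Notation}
From now on $(d,p,k,R)$ is fixed as in Theorem \ref{Main}. We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that depends only on $d,p,k,R$ and the decay exponents $\omega,\mu$. Any further dependence is indicated by a subscript.

The open ball of radius $\rho$ about $0\in\RR^d$ is $\BB_\rho$, and $\|f\|^2_{\dot H^s(\BB_\rho)}=\sum_{|\alpha|=s}\|\pd^\alpha f\|^2_{L^2(\BB_\rho)}$. Pairs of functions are written $\mathbf f=(f_1,f_2)$, and we set
\begin{equation*}
u[t]=\big(u(t,\cdot),\pd_tu(t,\cdot)\big)\,,\qquad\HH^j=H^j(\RR^d)\times H^{j-1}(\RR^d)\,.
\end{equation*}
The Fourier transform is normalized by $f(x)=\int_{\RR^d}\ee^{\ii\zeta^\top x}\hat f(\zeta)\dd\zeta$. Functions of $x$ or $(t,x)$ are real-valued.

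\section{The linearized wave evolution}

The linearization of \eqref{NLW} at $\psi^*_{0,1}$ is
\begin{equation}
\label{LW}
\pd_t^2u-\Delta u=V(t)u\,,\qquad V(t)=p\,(\psi^*_{0,1})^{p-1}=\frac{(s_p+1)(s_p+2)}{(1-t)^2}\,.
\end{equation}
Every affine function $\ell$ on $\RR^d$ gives rise to a solution
\begin{equation*}
u_\ell(t,x)=(1-t)^{-s_p-1}\ell(x)\,,
\end{equation*}
which we call a \emph{symmetry mode}. In this section we show that solutions of \eqref{LW} decay modulo symmetry modes.

\subsection{Functional setting}
We measure decay in the norms that appear in Theorem \ref{Main}.

\begin{definition}
Let $\rho,\lambda>0$ and $\mathbf f\in C^\infty(\overline{\BB_\rho})^2$. We define
\begin{equation*}
\|\mathbf f\|_\rho=\sum_{s=0}^k\rho^{-\frac d2+s_p+s}\|f_1\|_{\dot H^s(\BB_\rho)}+\sum_{s=1}^k\rho^{-\frac d2+s_p+s}\|f_2\|_{\dot H^{s-1}(\BB_\rho)}
\end{equation*}
and $\mathbf f^\lambda(x)=\big(\lambda^{s_p}f_1(\lambda x),\lambda^{s_p+1}f_2(\lambda x)\big)$.
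\end{definition}

For fixed $\rho$, this norm is equivalent to that of $H^k(\BB_\rho)\times H^{k-1}(\BB_\rho)$. Directly from the definition,
\begin{equation}
\label{Norm}
\|\mathbf f^\lambda\|_\rho=\|\mathbf f\|_{\lambda\rho}\qquad\text{and}\qquad\|\mathbf f\|_\rho\le(\rho'/\rho)^{\frac d2}\|\mathbf f\|_{\rho'}\quad\text{for }\rho\le\rho'\,.
\end{equation}

\subsection{Estimates at a fixed frequency}
A frequency $\zeta$ barely feels the potential as long as $1-t\ge1/|\zeta|$. After that time it behaves like $(1-t)^{-s_p-1}$.

\begin{lemma}
\label{ODE}
Let $\zeta\in\RR^d$ and $m=\max\{1,|\zeta|\}$. Let $z:[0,1)\to\mathbb C$ solve $z''+|\zeta|^2z=Vz$, and set
\begin{equation*}
e=m^2|z|^2+|z'|^2\,,\qquad A=m^{-1}e(0)^{\frac12}\,,\qquad y(r)=r^{s_p+1}z(1-r)\,.
\end{equation*}
Then
\begin{equation}
\label{Energy}
e(t)\le\exp\Big(\frac{2(s_p+1)(s_p+2)}{m(1-t)}\Big)\,e(t')\qquad\text{for }0\le t'\le t<1\,.
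\end{equation}
Moreover, uniformly in $\zeta$ and $r$,
\begin{align}
\label{High}
|z(1-r)|&\lesssim A\,,&|z'(1-r)|&\lesssim mA&&\text{if }m^{-1}\le r\le1\,,\\
\label{Low}
|y(r)|&\lesssim m^{-s_p-1}A\,,&|y'(r)|&\lesssim r\,m^{1-s_p}A&&\text{if }0<r\le m^{-1}\,.
\end{align}
\end{lemma}

\begin{proof}
Since $0\le m^2-|\zeta|^2\le1\le V$, we have
\begin{equation*}
e'=2\,(m^2-|\zeta|^2+V)\Re(\overline z\,z')\le\frac{2V}{m}\,e\,.
\end{equation*}
Integration gives \eqref{Energy}, and \eqref{High} is a special case.

Put $a=s_p+1>1$. The function $y$ solves
\begin{equation}
\label{Damped}
y''-\frac{2a}{r}\,y'+|\zeta|^2y=0\,,
\end{equation}
and \eqref{High} gives $|y(\frac1m)|\lesssim m^{-a}A$ and $|y'(\frac1m)|\lesssim m^{1-a}A$. By \eqref{Damped},
\begin{equation*}
\big(|y'|^2+|\zeta|^2|y|^2\big)'=\frac{4a}{r}\,|y'|^2\ge0\,.
\end{equation*}
Hence $|y'|\lesssim m^{1-a}A$ on $(0,\frac1m]$, and integration gives $|y|\lesssim m^{-a}A$ on this interval. Finally, \eqref{Damped} can be written as $(r^{-2a}y')'=-|\zeta|^2r^{-2a}y$. Therefore
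\begin{equation*}
y'(r)=(rm)^{2a}\,y'(\tfrac1m)+|\zeta|^2r^{2a}\int_r^{1/m}\sigma^{-2a}y(\sigma)\dd\sigma\,.
\end{equation*}
Because $2a>1$ and $rm\le1$, both terms are $\lesssim r\,m^{2-a}A$.
\end{proof}

Let $\mathbf S(t,t')$ be the solution operator of \eqref{LW}, which maps $u[t']$ to $u[t]$. It is the Fourier multiplier given by the fundamental matrix of the ODE in Lemma \ref{ODE}. This matrix is real and even in $\zeta$, so $\mathbf S(t,t')$ preserves real-valued functions. By \eqref{Energy} and Plancherel's theorem, for $j\in\NN$ and $0<\theta<1$,
\begin{equation}
\label{Prop}
\|\mathbf S(t,t')\mathbf f\|_{\HH^j}\lesssim_{\theta,j}\|\mathbf f\|_{\HH^j}\qquad\text{for }0\le t'\le t\le1-\theta\,.
\end{equation}
By dominated convergence, $\mathbf S$ is strongly continuous in $(t,t')$ on each $\HH^j$.

\subsection{Linearized flow modulo the symmetry modes}
The constants in the following proposition do not depend on $r$. This is the only source of decay in the paper.

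\begin{proposition}
\label{Linear}
Let $0<\mu<\omega_*$ and $\mathbf f\in C^\infty_c(\RR^d)^2$, and let $u[t]=\mathbf S(t,0)\mathbf f$. For every $0<r<1$ there is a real affine function $\ell$ such that
\begin{equation*}
|\ell(0)|+|\nabla\ell|\lesssim\|\mathbf f\|_{\HH^k}\qquad\text{and}\qquad\big\|(u-u_\ell)[1-r]\big\|_{8Rr}\lesssim r^\mu\|\mathbf f\|_{\HH^k}\,.
\end{equation*}
\end{proposition}

\begin{proof}
We apply Lemma \ref{ODE} to $z=\hat u(\cdot,\zeta)$ and regard $m$, $A$, $y=y(r)$ and $y'=y'(r)$ as functions of $\zeta$. Plancherel's theorem gives $\|m^kA\|_{L^2}\lesssim\|\mathbf f\|_{\HH^k}$. Since $s_p+k-\mu>\frac d2$, the Cauchy--Schwarz inequality yields
\begin{equation}
\label{CS}
\int_{\RR^d}m^{\mu-s_p}A\dd\zeta\le\|m^{\mu-s_p-k}\|_{L^2}\|m^kA\|_{L^2}\lesssim\|\mathbf f\|_{\HH^k}\,.
\end{equation}
We split $u=u^{\mathrm{hi}}+u^{\mathrm{lo}}$ by restricting $\hat u$ to the sets $\{rm>1\}$ and $\{rm\le1\}$.

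\medskip
\emph{High frequencies.} If $rm>1$, then $(rm)^s\le(rm)^k$ for $s\le k$. So \eqref{High} and Plancherel's theorem give
\begin{equation*}
\big\|u^{\mathrm{hi}}[1-r]\big\|_{8Rr}\lesssim r^{s_p-\frac d2}\big\|(rm)^kA\big\|_{L^2}\lesssim r^{s_p+k-\frac d2}\|\mathbf f\|_{\HH^k}\le r^\mu\|\mathbf f\|_{\HH^k}\,.
\end{equation*}

\emph{Low frequencies.} Define
\begin{equation*}
\ell(x)=\int_{rm\le1}(1+\ii\zeta^\top x)\,y\dd\zeta\,.
\end{equation*}
This is the first-order Taylor polynomial of $r^{s_p+1}u^{\mathrm{lo}}(1-r,\cdot)$ at $x=0$, so it is real. By \eqref{Low} and \eqref{CS}, its coefficients are $\lesssim\int m^{-s_p}A\dd\zeta\lesssim\|\mathbf f\|_{\HH^k}$. At time $t=1-r$ we have
\begin{equation*}
r^{s_p}\hat u=r^{-1}y\qquad\text{and}\qquad r^{s_p+1}\pd_t\hat u=(s_p+1)r^{-1}y-y'\,.
\end{equation*}
Therefore $\big((u^{\mathrm{lo}}-u_\ell)[1-r]\big)^r=\big(Q_1,\,(s_p+1)Q_1-Q_2\big)$, where
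\begin{equation*}
Q_1(\xi)=\frac1r\int_{rm\le1}\big(\ee^{\ii r\zeta^\top\xi}-1-\ii r\zeta^\top\xi\big)\,y\dd\zeta\,,\qquad Q_2(\xi)=\int_{rm\le1}\ee^{\ii r\zeta^\top\xi}\,y'\dd\zeta\,.
\end{equation*}
For $rm\le1$, the norm of $\xi\mapsto\ee^{\ii r\zeta^\top\xi}-1-\ii r\zeta^\top\xi$ in $C^k(\overline{\BB_{8R}})$ is $\lesssim(rm)^2$, and that of $\xi\mapsto\ee^{\ii r\zeta^\top\xi}$ is $\lesssim1$. Using \eqref{Norm}, \eqref{Low}, the inequality $rm\le(rm)^\mu$ and \eqref{CS}, we conclude that
\begin{align*}
\big\|(u^{\mathrm{lo}}-u_\ell)[1-r]\big\|_{8Rr}&\lesssim\|Q_1\|_{C^k(\overline{\BB_{8R}})}+\|Q_2\|_{C^k(\overline{\BB_{8R}})}\\
&\lesssim\int_{rm\le1}r\,m^{1-s_p}A\dd\zeta\lesssim r^\mu\|\mathbf f\|_{\HH^k}\,.\qedhere
\end{align*}
\end{proof}

\section{Stability analysis of the nonlinear wave evolution}

For $0<\theta\le\frac14$ we write $I=[0,1-\theta]$. We first collect some routine facts about solutions on $I$, where nothing is singular. Their constants may depend on $\theta$ in an arbitrary way.

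\subsection{Evolution on a fixed time interval}
We begin with finite speed of propagation.

\begin{lemma}
\label{Unique}
Let $0<t_1<\rho$. Two $C^2$ solutions of \eqref{NLW} on $\{0\le t\le t_1,\ |x|\le\rho-t\}$ with the same Cauchy data at $t=0$ coincide.
\end{lemma}

\begin{proof}
The nonlinearity is $C^1$ and both solutions are bounded, so their difference $w$ satisfies $|\pd_t^2w-\Delta w|\le C|w|$ for some $C$. Let $e(t)=\int_{\BB_{\rho-t}}(w^2+|\pd_tw|^2+|\nabla w|^2)\dd x$. After integration by parts, the boundary integrand in $e'$ is $2\,\pd_tw\,\pd_\nu w-w^2-|\pd_tw|^2-|\nabla w|^2\le0$. Thus $e'\le(C+1)e$, and $e(0)=0$ forces $e=0$.
\end{proof}

We use two standard facts, see \cite[Lemmas A.8 and A.9]{Tao}. Let $j>\frac d2$. First, $H^j(\RR^d)$ embeds into $L^\infty(\RR^d)$ and $\|vw\|_{H^j}\lesssim_j\|v\|_{H^j}\|w\|_{H^j}$. Second, if $\Phi\in C^\infty(\RR)$ and $\Phi(0)=0$, then $\|\Phi(v)\|_{H^j}\lesssim_{\Phi,j,M}\|v\|_{H^j}$ for all $v\in H^j(\RR^d)$ with $\|v\|_{L^\infty}\le M$.

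\begin{lemma}
\label{Flow}
Let $0<\theta\le\frac14$. There is $\eta_\theta>0$ such that for every $\mathbf h\in C^\infty_c(\RR^d)^2$ with $\|\mathbf h\|_{\HH^k}\le\eta_\theta$, equation \eqref{NLW} has a positive solution $\psi_{\mathbf h}\in C^\infty(I\times\RR^d)$ with $\psi_{\mathbf h}[0]=\psi^*_{0,1}[0]+\mathbf h$. For any two such data and all $t\in I$,
\begin{equation*}
\big\|(\psi_{\mathbf h}-\psi_{\tilde{\mathbf h}})[t]-\mathbf S(t,0)(\mathbf h-\tilde{\mathbf h})\big\|_{\HH^k}\lesssim_\theta\big(\|\mathbf h\|_{\HH^k}+\|\tilde{\mathbf h}\|_{\HH^k}\big)\|\mathbf h-\tilde{\mathbf h}\|_{\HH^k}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Write $\phi(t)=c_p(1-t)^{-s_p}\ge c_p$, and choose $G\in C^\infty(\RR)$ with $G(z)=(1+z)^p-1-pz$ for $|z|\le\frac12$. As long as $|v|\le\frac12c_p$, the function $\phi+v$ solves \eqref{NLW} exactly when $\pd_t^2v-\Delta v-Vv=\phi^pG(v/\phi)$. We therefore consider the equation
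\begin{equation}
\label{Duhamel}
\mathbf v(t)=\mathbf S(t,0)\mathbf h+\int_0^t\mathbf S(t,t')\mathbf N(t',\mathbf v(t'))\dd t'\,,\qquad\mathbf N(t,\mathbf v)=\big(0,\ \phi(t)^pG(v_1/\phi(t))\big)\,.
\end{equation}
We have $G(0)=G'(0)=0$ and $G(v)-G(w)=(v-w)\int_0^1G'(w+\lambda(v-w))\dd\lambda$. By the two facts above, $\mathbf N:I\times\HH^j\to\HH^{j+1}$ is continuous for each $j\ge k$, and
\begin{equation}
\label{Quadratic}
\|\mathbf N(t,\mathbf v)-\mathbf N(t,\mathbf w)\|_{\HH^k}\lesssim_\theta\big(\|\mathbf v\|_{\HH^k}+\|\mathbf w\|_{\HH^k}\big)\|\mathbf v-\mathbf w\|_{\HH^k}
\end{equation}
on the unit ball of $\HH^k$. Let $M_\theta$ be the constant in \eqref{Prop} for $j=k$. If $\eta_\theta$ is small, the right-hand side of \eqref{Duhamel} is a contraction on the closed ball of radius $2M_\theta\|\mathbf h\|_{\HH^k}$ in $C(I,\HH^k)$. For small $\eta_\theta$, its fixed point $\mathbf v$ also satisfies $|v_1|\le\frac12c_p$.

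Since $\mathbf N$ gains one derivative, \eqref{Duhamel} and induction give $\mathbf v\in C(I,\HH^j)$ for all $j$. Thus $\psi_{\mathbf h}=\phi+v_1$ is a positive solution of \eqref{NLW} that is smooth in $x$. The equation then shows that it is smooth in $(t,x)$.

Subtracting the equations \eqref{Duhamel} for $\mathbf h$ and $\tilde{\mathbf h}$ and using \eqref{Prop} and \eqref{Quadratic}, we find
\begin{equation*}
\big\|\mathbf v-\tilde{\mathbf v}-\mathbf S(\cdot,0)(\mathbf h-\tilde{\mathbf h})\big\|_{C(I,\HH^k)}\lesssim_\theta\big(\|\mathbf h\|_{\HH^k}+\|\tilde{\mathbf h}\|_{\HH^k}\big)\|\mathbf v-\tilde{\mathbf v}\|_{C(I,\HH^k)}\,.
\end{equation*}
For small $\eta_\theta$, this first gives $\|\mathbf v-\tilde{\mathbf v}\|_{C(I,\HH^k)}\lesssim_\theta\|\mathbf h-\tilde{\mathbf h}\|_{\HH^k}$ and then the asserted estimate.
\end{proof}

Next we expand the blowup family in its parameters. We write $q=(\beta,T)$, $q_0=(0,1)$ and $|q'-q|=|\beta'-\beta|+|T'-T|$, and we set
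\begin{equation*}
\mathcal P_\theta=\Big\{q\in\RR^d\times\RR\;\Big|\;|q-q_0|\le\frac{\theta}{8R}\Big\}\,.
\end{equation*}

\begin{lemma}
\label{Taylor}
Let $0<\theta\le\frac14$ and $q,q'\in\mathcal P_\theta$. Then $\psi^*_q$ is smooth on $I\times\overline{\BB_{4R}}$, and for $t\in I$,
\begin{align}
\label{T1}
\big\|(\psi^*_{q'}-\psi^*_q)[t]\big\|_{4R}&\lesssim_\theta|q'-q|\,,\\
\label{T2}
\big\|(\psi^*_{q'}-\psi^*_q-u_\ell)[t]\big\|_{4R}&\lesssim_\theta\big(|q-q_0|+|q'-q_0|\big)|q'-q|\,,
\end{align}
where
\begin{equation}
\label{Ell}
\ell(x)=-s_pc_p\big(T'-T+(\beta'-\beta)^\top x\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
On the compact convex set $\mathcal P_\theta\times I\times\overline{\BB_{4R}}$ we have $T-t+\beta^\top x\ge\frac\theta2$, so $\psi^*_q(t,x)$ is jointly smooth in $(q,t,x)$ there. By \eqref{Family}, its derivative with respect to $q$ at $q_0$ in the direction $q'-q$ is $u_\ell$. Both estimates follow by integrating the $q$-derivative along the segment from $q$ to $q'$.
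\end{proof}

\subsection{Improvement over one scale}
We now combine the linear decay with a change of parameters.

\begin{proposition}
\label{Step}
Let $0<\omega<\omega_*$. There are $0<\theta\le\frac14$, $0<\eta\le\frac{\theta}{8R}$ and $K\ge1$ with the following property. Let $q=(\beta,1)$ with $|\beta|\le\eta$, and let $\mathbf g\in C^\infty(\overline{\BB_{4R}})^2$ satisfy
\begin{equation*}
E\coloneqq\big\|\mathbf g-\psi^*_q[0]\big\|_{4R}\le\eta\,.
\end{equation*}
Then there are a positive solution $\psi\in C^\infty(I\times\overline{\BB_{2R}})$ of \eqref{NLW} with $\psi[0]=\mathbf g$ on $\overline{\BB_{2R}}$ and parameters $q'=(\beta',T')\in\mathcal P_\theta$ such that
\begin{equation}
\label{Stay}
|q'-q|\le KE\,,\qquad\big\|(\psi-\psi^*_q)[t]\big\|_{2R}\le KE\quad\text{for }t\in I\,.
\end{equation}
Moreover, $r'\coloneqq T'-(1-\theta)$ lies in $[\frac\theta2,2\theta]$ and
\begin{equation}
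\label{Improve}
\big\|(\psi-\psi^*_{q'})[1-\theta]\big\|_{4Rr'}\le(r')^\omega E\,.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\mu\in(\omega,\omega_*)$. For the moment $\theta\in(0,\frac14]$ is arbitrary, and $\eta$ is taken small depending on $\theta$. No implicit constant depends on $\eta$.

\medskip
\emph{The solution.} Fix $\chi\in C^\infty_c(\BB_{4R})$ with $\chi=1$ on $\overline{\BB_{3R}}$, and put
\begin{equation*}
\mathbf h=\chi\,(\psi^*_q-\psi^*_{q_0})[0]\,,\qquad\mathbf f=\chi\,\big(\mathbf g-\psi^*_q[0]\big)\,.
\end{equation*}
Then $\|\mathbf f\|_{\HH^k}\lesssim E\le\eta$, and $\|\mathbf h\|_{\HH^k}\lesssim_\theta\eta$ by \eqref{T1}. So Lemma \ref{Flow} provides solutions $\psi\coloneqq\psi_{\mathbf h+\mathbf f}$ and $\psi_{\mathbf h}$, whose data on $\overline{\BB_{3R}}$ are $\mathbf g$ and $\psi^*_q[0]$, respectively. By Lemma \ref{Unique}, $\psi_{\mathbf h}=\psi^*_q$ on $\{t\in I,\ |x|\le3R-t\}$, and this set contains $I\times\overline{\BB_{2R}}$. With $u[t]=\mathbf S(t,0)\mathbf f$, Lemma \ref{Flow} therefore gives
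\begin{equation}
\label{Error}
\big\|(\psi-\psi^*_q-u)[t]\big\|_{2R}\lesssim_\theta\eta E\qquad\text{for }t\in I\,.
\end{equation}
Together with \eqref{Prop}, this proves the second bound in \eqref{Stay}.

\medskip
\emph{The new parameters.} Let $\ell$ be the affine function that Proposition \ref{Linear} assigns to $\mathbf f$ and $r=\theta$, and define $q'$ by \eqref{Ell}. Then $|q'-q|\lesssim E$, which is the first bound in \eqref{Stay}. In particular $|q'-q_0|\lesssim\eta$. For small $\eta$ we thus have $q'\in\mathcal P_\theta$ and $r'\in[\frac\theta2,2\theta]$.

\medskip
\emph{The improvement.} Write
\begin{equation*}
\psi-\psi^*_{q'}=(u-u_\ell)+(\psi-\psi^*_q-u)-(\psi^*_{q'}-\psi^*_q-u_\ell)\,.
\end{equation*}
At time $1-\theta$, the three terms are controlled by Proposition \ref{Linear}, \eqref{Error} and \eqref{T2}, respectively. Since $2R\theta\le4Rr'\le8R\theta\le2R$, we can pass to the radius $4Rr'$ by \eqref{Norm}. For the first term this costs at most a factor $4^{d/2}$. Hence
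\begin{equation*}
\big\|(\psi-\psi^*_{q'})[1-\theta]\big\|_{4Rr'}\le\big(C_1\theta^\mu+C_2(\theta)\,\eta\big)E\,,
\end{equation*}
where $C_1$ does not depend on $\theta$. As $\mu>\omega$, we can fix $\theta$ so that $C_1\theta^\mu\le\frac12(\frac\theta2)^\omega$. We then fix $\eta$ so small that also $C_2(\theta)\eta\le\frac12(\frac\theta2)^\omega$. This proves \eqref{Improve}.
\end{proof}

\subsection{Proof of stability of the ODE blowup}
We apply Proposition \ref{Step} at successive scales. For $t_0\in\RR$ and $r>0$, the map
\begin{equation}
\label{Rescale}
\psi(t,x)\mapsto r^{s_p}\psi(t_0+rt,rx)
\end{equation}
preserves \eqref{NLW} and sends $\psi^*_{\beta,T}$ to $\psi^*_{\beta,(T-t_0)/r}$. Its effect on the norms is given by \eqref{Norm}.

\begin{proof}[Proof of Theorem \ref{Main}]
Take $\theta,\eta,K$ from Proposition \ref{Step}; from now on constants may depend on them. Set $L=K/(1-2^{-\omega})$ and $E_0=\|(f,g)\|_{4R}\lesssim\mathcal E$, and choose $\delta_0$ so small that $2LE_0\le\eta$.

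\medskip
\emph{Iteration.} We construct times $t_n$, parameters $(\beta_n,T_n)$ with $0<r_n\coloneqq T_n-t_n\le2^{-n}$, and data $\mathbf g_n\in C^\infty(\overline{\BB_{4Rr_n}})^2$ such that
\begin{equation}
\label{Induction}
\big\|\mathbf g_n-\psi^*_{\beta_n,T_n}[t_n]\big\|_{4Rr_n}\le r_n^\omega E_0\,,\qquad|\beta_n|\le KE_0\sum_{0\le j<n}2^{-j\omega}\,.
\end{equation}
We start with $t_0=0$, $(\beta_0,T_0)=(0,1)$ and $\mathbf g_0=\psi^*_{0,1}[0]+(f,g)$.

Suppose that stage $n$ has been reached. Then $|\beta_n|\le LE_0\le\eta$ and $r_n^\omega E_0\le\eta$. So Proposition \ref{Step} applies to $q_n=(\beta_n,1)$ and the rescaled data $\mathbf g_n^{r_n}$, and produces a solution and parameters $(\beta',T')$. Put
\begin{equation*}
t_{n+1}=t_n+(1-\theta)r_n\,,\qquad\beta_{n+1}=\beta'\,,\qquad T_{n+1}=t_n+r_nT'\,,
\end{equation*}
so that $r_{n+1}=r'r_n\le\frac12r_n$. Undoing \eqref{Rescale}, we obtain a positive smooth solution $\psi_n$ on the cylinder
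\begin{equation*}
Z_n=[t_n,t_{n+1}]\times\overline{\BB_{2Rr_n}}
\end{equation*}
with $\psi_n[t_n]=\mathbf g_n$ on its base. The bounds \eqref{Stay} become
\begin{align}
\label{Increment}
|\beta_{n+1}-\beta_n|+r_n^{-1}|T_{n+1}-T_n|&\le Kr_n^\omega E_0\,,\\
\label{Slab}
\big\|(\psi_n-\psi^*_{\beta_n,T_n})[t]\big\|_{2Rr_n}&\le Kr_n^\omega E_0\qquad\text{for }t_n\le t\le t_{n+1}\,.
\end{align}
Since $4Rr_{n+1}\le2Rr_n$, we may define $\mathbf g_{n+1}$ as the restriction of $\psi_n[t_{n+1}]$ to $\overline{\BB_{4Rr_{n+1}}}$. Then \eqref{Improve} and \eqref{Increment} give \eqref{Induction} at stage $n+1$.

\medskip
\emph{Convergence of the parameters.} We have $r_j\le2^{n-j}r_n$ for $j\ge n$. Summing \eqref{Increment}, we see that $(\beta_n,T_n)$ converges to a limit $(\beta^*,T^*)$ with
\begin{equation}
\label{Limit}
|\beta^*-\beta_n|+r_n^{-1}|T^*-T_n|\le Lr_n^\omega E_0\,.
\end{equation}
The case $n=0$ is the asserted bound on $|\beta^*|+|T^*-1|$. Also, $t_n=T_n-r_n$ increases to $T^*$. Let $q_n^*=(\beta^*,(T^*-t_n)/r_n)$. The left-hand side of \eqref{Limit} equals $|q_n^*-q_n|$, so $|q_n^*-q_0|\le2LE_0\le\eta$ and $q_n^*\in\mathcal P_\theta$. In particular, $|\beta^*|<1/R$ and
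\begin{equation}
\label{Comparable}
\tfrac\theta2\,r_n\le T^*-t<2r_n\qquad\text{for }t_n\le t\le t_{n+1}\,.
\end{equation}

\emph{Existence and uniqueness.} By \eqref{Comparable}, the part of $\Omega_R(T^*)$ with $t_n\le t\le t_{n+1}$ lies in $Z_n$, away from its lateral boundary. We set $\psi=\psi_n$ there. The solutions $\psi_n$ and $\psi_{n+1}$ have the same Cauchy data on the base of $Z_{n+1}$. They are positive, so the nonlinearity is smooth on their ranges and \eqref{NLW} determines all their derivatives on this base from the data. Hence $\psi$ is smooth across $t=t_{n+1}$, and $\psi\in C^\infty(\Omega_R(T^*))$ solves the Cauchy problem. As $R\ge1$, for each $0<t'<T^*$ the truncated light cone $\{0\le t\le t',\ |x|\le R(T^*-t')+t'-t\}$ is contained in $\Omega_R(T^*)$. Uniqueness thus follows from Lemma \ref{Unique}.

\medskip
\emph{Decay.} Let $t_n\le t\le t_{n+1}$. Applying \eqref{T1} to $q_n$ and $q_n^*$, undoing \eqref{Rescale} and using \eqref{Limit}, we get
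\begin{equation*}
\big\|(\psi^*_{\beta_n,T_n}-\psi^*_{\beta^*,T^*})[t]\big\|_{4Rr_n}\lesssim r_n^\omega E_0\,.
\end{equation*}
We add \eqref{Slab} and pass to the radius $R(T^*-t)$ by \eqref{Norm} and \eqref{Comparable}. This yields
\begin{equation*}
\big\|(\psi-\psi^*_{\beta^*,T^*})[t]\big\|_{R(T^*-t)}\lesssim r_n^\omega E_0\lesssim\mathcal E\,(T^*-t)^\omega
\end{equation*}
with constants independent of $n$. By the definition of the norm, these are the bounds in Theorem \ref{Main}.
\end{proof}

\end{document}
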